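\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\uX}{\underline X}
\newcommand{\oY}{\overline Y}
\newcommand{\oZ}{\overline Z}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}}

\title[Multiple BSDE solutions]{A short construction of multiple BSDE solutions\\ from a strict local martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

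\begin{document}

\begin{abstract}
We give a short proof of Xing's theorem that a backward stochastic differential equation whose terminal condition is a function of a strict local martingale has both a minimal solution of class \emph{D} and a larger solution outside class \emph{D}. Both come from one construction: subtract a local martingale with the prescribed terminal value, and approximate the remaining generator by bounded Lipschitz ones. The only BSDE result needed is the Pardoux--Peng theorem, and two structural assumptions on the terminal function are removed. The original theorem also asserts a strict inequality at time zero. We show by an example that this clause can fail as stated. We prove it when the generator is locally Lipschitz in $y$, and for every admissible generator once the constant defining the solution class is enlarged.
\end{abstract}

\maketitle
\setcounter{section}{-1}

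\section{Introduction}

Fix a horizon $T>0$ and a $d$-dimensional Brownian motion $B$ with augmented filtration $(\F_t)$. Let $X$ be a continuous $\R_+^d$-valued process, not assumed Markovian, whose components are local martingales. If some component is not a martingale on $[0,T]$, then $X$ is called a \emph{strict local martingale}. This paper concerns the equation
\begin{equation}\label{bsde}\tag{BSDE}
 Y_t=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T,
\end{equation}
where $g$ and $f$ are nonnegative, $g$ grows at most linearly, and $f$ is bounded in $z$.

We first recall what is known. Lipschitz equations with square integrable data were solved by Pardoux and Peng \cite{PP}. Briand et al.\ \cite{BDHPS} treated integrable data within class \emph{D}, for generators sublinear in $z$. Xing \cite{Xing} showed that \eqref{bsde} has a further solution, outside class \emph{D}, when $X$ is strict. His proof stops $X$ on leaving large balls and uses two sequences of terminal conditions. It passes to the limit by Kobylanski's stability theorem \cite{Kob}, pastes the local solutions as in Briand and Hu \cite{BH}, and separates the two limits by a uniform integrability argument. The second solution requires two additional assumptions on $g$.

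The simplest case suggests another route. If $d=1$, $g(x)=x$ and $f=0$, then $\E[X_T\,|\,\F_\cdot]$ and $X$ both solve the equation. More generally, every local martingale $N$ with $N_T=g(X_T)$ solves it when $f=0$. It is therefore natural to choose $N$ first, and to let the generator contribute only a class \emph{D} correction.

\medskip
\noindent\textbf{Our work:} For every nonnegative local martingale $N$ with $N_T=g(X_T)$ we construct the smallest solution above $N$, and show that it differs from $N$ by a process of class \emph{D} (Proposition \ref{prop:main}). The main theorem of \cite{Xing} follows by varying $N$ (Theorem \ref{thm:main}). The terminal condition is never approximated, no local solutions are pasted, and the additional assumptions on $g$ are not needed. In place of a stability theorem we apply It\^o's formula once.

One clause of the theorem in \cite{Xing} cannot be proved as printed. It says that the second solution is strictly larger than the first at time zero, and Example \ref{exa:counter} refutes it. Theorem \ref{thm:main} contains two corrected forms of this clause. We do not revisit the results of \cite{Xing} on viscosity solutions.

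\medskip
The tools below are borrowed. The Lipschitz approximation is that of Lepeltier and San Mart\'in \cite{LSM}, and Lemma \ref{lem:comp} is the linearization argument of El Karoui, Peng and Quenez \cite{EPQ}. Testing a difference of approximate solutions against a bounded function is the method of Boccardo and Gallou\"et \cite{BG} for partial differential equations with $L^1$ data; exponential test functions also appear in \cite{Kob}. Subtracting $N$ is the analogue of subtracting the harmonic part of a solution to a semilinear equation, as in \cite{Dynkin}. The local martingale that yields the second solution is Xing's solution for $f=0$, built from the bubble of Cox and Hobson \cite{CH}.

The closest general existence results we know are those of Fan \cite[Theorem 5]{Fan} and Bahlali \cite{Bahlali}. Once $N$ is subtracted, either could supply a solution. The first rests on localization and the second on reflected quadratic BSDEs, and we use neither.

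Section \ref{sec:results} states the results. Section \ref{sec:construction} proves the theorem, and Section \ref{sec:counter} verifies the counterexample.

\section{Main results}\label{sec:results}

\subsection{Notation and definitions}
For $x\in\R_+^d$ put $\underline x=\sum_i x^i$, and likewise $\uX=\sum_i X^i$. Inequalities between continuous processes hold almost surely, simultaneously for all $t\in[0,T]$. A process is of \emph{class D} if its values at stopping times bounded by $T$ form a uniformly integrable family. References to numbered statements in \cite{Xing} follow the arXiv version dated December 5, 2011.

\begin{defn}
A \emph{solution} is a progressively measurable pair $(Y,Z)$ satisfying \eqref{bsde}, with $Y$ continuous and $\int_0^T(|Z_t|^2+|f(t,X_t,Y_t,Z_t)|)\,dt<\infty$ almost surely.
\end{defn}

We use standard stochastic calculus \cite{RY} freely. In particular, a nonnegative local supermartingale is a supermartingale, and a local martingale of class \emph{D} is a martingale. Every local martingale of $(\F_t)$ has a continuous version $N_0+\int_0^\cdot\zeta\,dB$ with $N_0$ constant. From BSDE theory we need only the following special case of \cite{PP}.

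\begin{quote}
\textbf{(PP)} If $F(\omega,t,u,v)$ is progressively measurable, bounded, and uniformly Lipschitz in $(u,v)\in\R\times\R^d$, then
\[U_t=\int_t^TF(s,U_s,V_s)\,ds-\int_t^TV_s\,dB_s\]
has a solution with $U$ continuous and adapted and $\E\int_0^T|V_s|^2ds<\infty$.
\end{quote}

\subsection{Existence of BSDE solutions}
Our assumptions are (H1)--(H3) of \cite{Xing}. The function $g:\R^d_+\to\R_+$ is continuous, and
\begin{equation}\tag{H1}
 K:=\sup_{x\in\R_+^d}\frac{g(x)}{1+\underline x}<\infty .
\end{equation}
There is a Borel function $H:[0,T]\times\R_+\to\R_+$ such that
\begin{equation}\tag{H2}
 H\text{ is locally bounded, and each }H(t,\cdot)\text{ is nondecreasing and concave.}
\end{equation}
The generator $f$ is continuous, and for some constants $\nu,\mu$ and all arguments,
\begin{align}
 &|f(t,x,y,z)-f(t,x,y,z')|\le\nu|z-z'|,\tag{H3.i}\\
 &(y-y')\big(f(t,x,y,z)-f(t,x,y',z)\big)\le\mu(y-y')^2,\tag{H3.ii}\\
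 &f(t,x,y,z)\ge0,\tag{H3.iii}\\
 &f(t,x,0,z)\le H(t,\underline x).\tag{H3.iv}
\end{align}
Replacing $\mu$ by $\mu\vee0$, we take $\mu\ge0$. Set $h_t=H(t,\uX_t)$. By (H2), $H(t,r)\le H(t,1)(1+r)$, and $\uX$ is a supermartingale. Together with (H3.ii)--(H3.iv), this gives
\begin{equation}\label{growth}
 \E\int_0^Th_t\,dt<\infty\qquad\text{and}\qquad 0\le f(t,X_t,y,z)\le h_t+\mu y\quad\text{for }y\ge0 .
\end{equation}
The solution class of \cite{Xing}, with its dependence on $\mu$ displayed, consists of continuous adapted processes:
\[
 \C_\mu:=\Big\{Y:\ 0\le Y\le e^{\mu T}\big(K(1+\uX)+P\big)\Big\},\qquad P_t:=\E\Big[\int_t^Th_s\,ds\,\Big|\,\F_t\Big].
\]

One clause below uses a further condition: for each integer $j\ge1$ there is $L_j\ge0$ such that, for all $t$ and $z$,
\begin{equation}\label{L}\tag{L}
 f(t,x,y',z)-f(t,x,y,z)\ge-L_j(y'-y)\qquad\text{if }|x|\le j\text{ and }0\le y\le y'\le j .
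\end{equation}
It holds, for instance, when $f$ is Lipschitz in $y$ or nondecreasing in $y$.

\begin{thm}\label{thm:main}
Assume (H1)--(H3).
\begin{enumerate}
\item[(i)] There is a solution $(\oY,\oZ)$ with $\oY\in\C_\mu$ and $\oY$ of class D.
\item[(ii)] Every solution $(\tY,\tZ)$ with $\tY\ge0$, and so every solution with $\tY\in\C_\mu$, satisfies $\tY\ge\oY$.
\end{enumerate}
Suppose also that $X$ is a strict local martingale and $K>0$.
\begin{enumerate}
\item[(iii)] There is a solution $(Y,Z)$ such that $Y\in\C_\mu$, $Y$ is not of class D, and
\begin{equation}\label{lower}
 Y_t\ge K\big(\uX_t-\E[\uX_T\,|\,\F_t]\big)+\E[g(X_T)\,|\,\F_t],\qquad 0\le t\le T.
\end{equation}
If \eqref{L} holds, then $Y_0>\oY_0$.
\item[(iv)] Whether or not \eqref{L} holds, there are $\mu^*\ge\mu$ and a solution $(Y^*,Z^*)$ such that $Y^*\in\C_{\mu^*}$, $Y^*$ is not of class D, $Y^*$ satisfies \eqref{lower}, and $Y^*_0>\oY_0$.
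\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 1.4 of \cite{Xing} consists of (i)--(iii), with three differences.

First, its part (iii) assumes (H4): for $\overline g(x)=K(1+\underline x)-g(x)$, the process $\overline g(X)$ is a supermartingale, and $\overline g(x)\le\overline G(\underline x)$ for a continuous nondecreasing $\overline G$ with $\overline G(r)/r\to0$ as $r\to\infty$. We need neither condition.

Second, it leaves $K>0$ implicit. This is necessary, since for $K=0$ every member of $\C_\mu$ is of class \emph{D}.

Third, it asserts $Y_0>\oY_0$ without \eqref{L}. For a prescribed $\mu$ this is false, by Example \ref{exa:counter}. However, (H3.ii) remains valid when $\mu$ is increased. So (i), (ii) and (iv) give every conclusion of that theorem, for all its generators with $K>0$, provided the constant $\mu$ in (H3.ii) is taken large enough.
\end{rem}

The same proof gives the following extension of \cite[Corollary 1.7]{Xing}, where $f$ is Lipschitz in $y$ and independent of $z$.

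\begin{cor}\label{cor:family}
Assume (H1)--(H3), $K>0$, and that $X$ is a strict local martingale. There are pairwise distinct solutions $(Y^\theta,Z^\theta)$, $0\le\theta\le K$, with $Y^\theta\in\C_\mu$ nondecreasing in $\theta$, $Y^0=\oY$ and $Y^K=Y$. Under \eqref{L}, the map $\theta\mapsto Y_0^\theta$ is strictly increasing.
\end{cor}

\begin{exa}[Equality at time zero]\label{exa:counter}
Let $d=1$, and let $X$ be the reciprocal of a three-dimensional Bessel process:
\[dX_t=-X_t^2\,dB_t,\qquad X_0\in(0,1].\]
It is strictly positive, and it is a strict local martingale on every interval $[0,T]$. Take
\[
 g(x)=x,\qquad f(t,x,y,z)=6\sqrt{x\,(x-y)^+},\qquad H(t,r)=6(1+r).
\]
Then (H1)--(H3) hold with $K=1$ and $\mu=\nu=0$, and (H4) holds because $\overline g\equiv1$. Nevertheless, \emph{every solution with $\tY\in\C_0$ has $\tY_0=X_0$}. This is proved in Section \ref{sec:counter}.
\end{exa}

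\section{Construction of multiple solutions to \eqref{bsde}}\label{sec:construction}

Throughout this section (H1)--(H3) are in force. We begin with a comparison lemma in which the processes need to be bounded on one side only.

\begin{lem}\label{lem:comp}
Let $D$ be an It\^o process with
\[
 dD_t=-\delta_t\,dt+\eta_t\,dB_t,\qquad \delta_t\ge-\ell_t|D_t|-\lambda|\eta_t|,
\]
where $\lambda\ge0$ is constant and $\ell\ge0$ is progressively measurable with $\int_0^T\ell_t\,dt<\infty$.
\begin{enumerate}
\item[(a)] If $\ell$ and $D^-$ are bounded by a constant and $D_T\ge0$, then $D\ge0$.
\item[(b)] If $D\ge0$ and $D_0=0$, then $D\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=\lambda\eta/|\eta|$, with $b=0$ where $\eta=0$. Since $b$ is bounded, the stochastic exponential $\mathcal E$ of $-\int b\,dB$ is a martingale. Let $\Gamma_t=\mathcal E_t\exp(-\int_0^t\ell_s\operatorname{sgn}D_s\,ds)>0$. The product rule gives
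\[
 d(\Gamma D)=-\Gamma\big(\delta+\ell|D|+\lambda|\eta|\big)\,dt+\Gamma(\eta-Db)\,dB,
\]
so $\Gamma D$ is a local supermartingale. In case (a), $\Gamma D+c\,\mathcal E\ge0$ for some constant $c$. Hence $\Gamma D$ is a supermartingale, and its terminal value is nonnegative. In case (b), $\Gamma D$ is a nonnegative supermartingale starting from zero.
\end{proof}

All our solutions come from the next proposition.

\begin{prop}\label{prop:main}
Let $N$ be a nonnegative local martingale with $N_T=g(X_T)$. There is a solution $(Y,Z)$ of \eqref{bsde} such that
\begin{enumerate}
\item[(a)] $N\le Y\le e^{\mu T}(N+P)$;
\item[(b)] $Y-N$ is of class D;
\item[(c)] $Y\le\tY$ for every solution $(\tY,\tZ)$ with $\tY\ge N$.
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1: Approximation.} For $n\ge1$ define
\[
 f_n(t,x,y,z)=n\wedge\inf_{y'\ge0,\ z'\in\R^d}\big\{f(t,x,y',z')+n|y-y'|+n|z-z'|\big\}.
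\]
The infimum may be taken over rational points, so $f_n$ is Borel. It takes values in $[0,n]$ and is $n$-Lipschitz in $y$ and in $z$. For $y\ge0$ we have $f_n\le f_{n+1}\le f$. Moreover,
\begin{equation}\label{fn}
 f_n(t,x,y_n,z_n)\to f(t,x,y,z)\qquad\text{if }y_n\ge0\text{ and }(y_n,z_n)\to(y,z).
\end{equation}
Indeed, since $f\ge0$, the expression in braces tends to infinity uniformly for $(y',z')$ outside any neighborhood of $(y,z)$. So \eqref{fn} follows from $f_n\le f$ and the continuity of $f$.

Write $N=N_0+\int\zeta\,dB$. Let $(U^n,V^n)$ be given by (PP) for the generator
\[F(t,u,v)=f_n(t,X_t,N_t+u,\zeta_t+v).\]
Set $Y^n=N+U^n$, $Z^n=\zeta+V^n$ and $k^n_t=f_n(t,X_t,Y^n_t,Z^n_t)$. Then
\begin{equation}\label{approx}
 Y^n_t=g(X_T)+\int_t^Tk_s^n\,ds-\int_t^TZ^n_s\,dB_s=N_t+\E\Big[\int_t^Tk^n_s\,ds\,\Big|\,\F_t\Big].
\end{equation}
In particular, $N\le Y^n\le N+nT$.

\step{Step 2: Monotonicity and an upper bound.} Let $(\tY,\tZ)$ be either $(Y^{n+1},Z^{n+1})$ or a solution of \eqref{bsde} with $\tY\ge N$. In both cases its generator dominates $f_n$ on $\{y\ge0\}$, and $D=\tY-Y^n$ satisfies $D\ge-nT$ and $D_T=0$. Lemma \ref{lem:comp}(a), with $\ell=\lambda=n$, gives $Y^n\le\tY$. Thus $Y^n$ increases to a progressively measurable limit $Y\ge N$, and this limit has property (c).

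The process $A=N+P$ is a continuous supermartingale. Fix $t$ and $G\in\F_t$, and put $\varphi(s)=\E[Y^n_s\mathbf 1_G]\le N_0+nT$. By \eqref{growth} and \eqref{approx},
\[
 \varphi(s)\le\E[A_t\mathbf 1_G]+\mu\int_s^T\varphi(r)\,dr,\qquad t\le s\le T.
\]
Gronwall's inequality yields $\varphi(t)\le e^{\mu T}\E[A_t\mathbf 1_G]$. Hence $Y^n\le R:=e^{\mu T}A$, which proves (a). Consequently
\begin{equation}\label{dom}
 0\le k^n\le\Phi:=h+\mu R,\qquad \E\int_0^T\Phi_t\,dt<\infty .
\end{equation}
By \eqref{approx}, $0\le Y_t-N_t\le\E[\int_0^T\Phi_s\,ds\,|\,\F_t]$, which proves (b). It remains to find $Z$.

\step{Step 3: Convergence of $Z^n$.} Let $\psi(r)=r-1+e^{-r}$. For $r\ge0$,
\[\psi(r)\ge\psi(0)=0,\qquad 0\le\psi'(r)\le1\wedge r,\qquad \psi''(r)=e^{-r}.\]
For $m\ge n$, apply It\^o's formula to $\psi(D)$ with $D=Y^m-Y^n$. Here $D_T=0$ and $0\le D\le Y-Y^n\le R$. The stochastic integral is a martingale, because $Z^m-Z^n=V^m-V^n$ is square integrable. Taking expectations and discarding $\psi(D_0)\ge0$, we obtain
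\[
 \frac12\,\E\int_0^Te^{-R_t}|V^m_t-V^n_t|^2\,dt
 \le\E\int_0^T\psi'(D_t)(k^m_t-k^n_t)\,dt
 \le\E\int_0^T\big(1\wedge(Y_t-Y^n_t)\big)\Phi_t\,dt .
\]
The right side tends to zero as $n\to\infty$, by dominated convergence. So $V^n$ converges to some $V$ in the Hilbert space of progressively measurable processes that are square integrable for $e^{-R_t}\,dt\,d\prob$. Put $Z=\zeta+V$. Since $R$ has bounded paths,
\begin{equation}\label{Zconv}
 \int_0^T|Z_t|^2\,dt<\infty\ \text{ a.s.},\qquad \int_0^T|Z^n_t-Z_t|^2\,dt\to0\ \text{ in probability.}
\end{equation}

\step{Step 4: Passage to the limit.} Along a subsequence, $Z^n\to Z$ almost everywhere for $dt\,d\prob$. By \eqref{fn} and \eqref{dom}, $k^n\to f(\cdot,X,Y,Z)$ in $L^1(dt\,d\prob)$ along this subsequence. Together with \eqref{Zconv}, this shows that the middle expression in \eqref{approx} converges, uniformly in $t$ in probability, to the right side of \eqref{bsde}. Since $Y^n\uparrow Y$, the process $Y$ is continuous and $(Y,Z)$ is a solution.
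\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:family}]
Define
\[
 \beta_t=\uX_t-\E[\uX_T\,|\,\F_t],\qquad N^\theta_t=\theta\beta_t+\E[g(X_T)\,|\,\F_t],\qquad\theta\ge0 .
\]
Since $\uX$ is a supermartingale, $\beta$ is a nonnegative local martingale with $\beta_T=0$. So Proposition \ref{prop:main} applies to $N^\theta$; call the resulting solution $(Y^\theta,Z^\theta)$. By (H1), $N^\theta\le(\theta\vee K)(1+\uX)$. Properties (a) and (b) therefore give
\begin{equation}\label{summary}
 N^\theta\le Y^\theta\le e^{\mu T}\big((\theta\vee K)(1+\uX)+P\big),\qquad Y^\theta-\theta\beta\ \text{ is of class \emph{D}}.
\end{equation}
In particular $Y^\theta\in\C_\mu$ for $\theta\le K$. By (c), $Y^\theta$ is nondecreasing in $\theta$.

\step{Parts (i) and (ii).} Take $\oY=Y^0$. Then (i) is contained in \eqref{summary}. If $(\tY,\tZ)$ is a solution with $\tY\ge0$, then $\tY$ is a supermartingale, because $f\ge0$. Hence $\tY\ge N^0$, and (c) gives $\tY\ge\oY$.

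\step{Part (iii) and the corollary.} If $X$ is strict, then $\beta_0>0=\beta_T$. So $\beta$ is not a martingale, and hence not of class \emph{D}. By \eqref{summary}, for $\theta'>\theta\ge0$ neither $Y^{\theta'}$ nor $D=Y^{\theta'}-Y^\theta$ is of class \emph{D}. In particular $D\ge0$ does not vanish identically.

Under \eqref{L} and (H3.i), $D$ satisfies the hypothesis of Lemma \ref{lem:comp} with $\lambda=\nu$ and $\ell_t=L_{j(t)}$, where $j(t)=1+\lfloor|X_t|+Y^{\theta'}_t\rfloor$. Each path of $\ell$ takes finitely many values, so it is integrable. Part (b) of the lemma then forces $D_0>0$. With $Y=Y^K$, this proves (iii) and the corollary.

\step{Part (iv).} Choose $\theta>K\vee(\oY_0/\beta_0)$, and set $Y^*=Y^\theta$ and $\mu^*=\mu+T^{-1}\log(\theta/K)$. By \eqref{summary}, $Y^*$ lies in $\C_{\mu^*}$, is not of class \emph{D}, and dominates $N^K$, which is \eqref{lower}. Finally, $Y^*_0\ge\theta\beta_0>\oY_0$.
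\end{proof}

\begin{rem}
Proposition \ref{prop:main} uses only \eqref{growth} and the continuity of $f$. The Lipschitz condition (H3.i) enters solely in the strict inequalities obtained under \eqref{L}.
\end{rem}

\begin{rem}
The integrability statement \cite[Proposition 2.4]{Xing} holds for every solution with $Y\ge0$. Indeed, $M=Y_0+\int Z\,dB$ is a local martingale with $M\ge Y\ge0$, so $\prob(\sup_tM_t\ge r)\le Y_0/r$. For $0<p<1$ this gives $\E\sup_tY_t^p\le\E\sup_tM_t^p<\infty$. The Burkholder--Davis--Gundy inequality then gives $\E(\int_0^T|Z_t|^2dt)^{p/2}<\infty$.
\end{rem}

\section{Failure of the strict inequality}\label{sec:counter}

We now verify Example \ref{exa:counter}, writing $f(x,y)=6\sqrt{x(x-y)^+}$. The mechanism is the dead core familiar from diffusion with sublinear absorption \cite{BS}.

We use the following observation twice. Let $D$ be an It\^o process whose drift is nonnegative on $\{D>0\}$. Suppose that $D^+$ is of class \emph{D} and $D_T\le0$. By Tanaka's formula, $D^+$ is a local submartingale, hence a submartingale, and it vanishes at $T$. Therefore $D\le0$.

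Let $(\tY,\tZ)$ be any solution with $\tY\in\C_0$, that is, $0\le\tY\le1+X+P$.

\step{Upper bound.} Take $D=\tY-X$. Its drift $-f(X,\tY)$ vanishes on $\{D>0\}$. Also $D_T=0$, and $D^+\le1+P$ is of class \emph{D}. Thus $\tY\le X$.

\step{Lower bound.} For $x>0$ let
\[
 w(x)=x-x\big((1-1/x)^+\big)^4 .
\]
Then $w$ is of class $C^2$, $w(x)\le x$, and $w(x)=x$ for $x\le1$. Bernoulli's inequality gives $w\le4$. Differentiating twice,
\[
 -\tfrac12x^4w''(x)=6x\big((1-1/x)^+\big)^2=f(x,w(x)).
\]
Hence $D=w(X)-\tY$ has drift $f(X,\tY)-f(X,w(X))$. This is nonnegative on $\{D>0\}$, because $f$ is nonincreasing in $y$. Since $D\le4$ and $D_T\le0$, we get $\tY\ge w(X)$.

\medskip
The two bounds show that $\tY_t=X_t$ whenever $X_t\le1$. In particular $\tY_0=X_0$, as claimed. \qed

\begin{rem}
Step 4 of the proof in \cite{Xing} multiplies $Y-\oY$ by a weight containing $\exp(\int\alpha_t\,dt)$, where $\alpha$ is a difference quotient of $f$ in $y$. The argument needs this weight to stay positive. Assumption (H3.ii) bounds $\alpha$ only from above, so the integral may equal $-\infty$. Condition \eqref{L} supplies the missing lower bound. Example \ref{exa:counter} also satisfies the Markovian assumptions of \cite{Xing}, so the functions $u$ and $\overline u$ in Theorem 1.14 there coincide for $x\le1$.
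\end{rem}

\begin{rem}
No H\"older condition can replace \eqref{L}. For $q>2$, the argument above applies with the exponent $4$ in $w$ replaced by $q$, and with
\[f(x,y)=\tfrac12q(q-1)\,x^{2/q}\big((x-y)^+\big)^{1-2/q},\qquad H(t,r)=\tfrac12q(q-1)(1+r).\]
The H\"older exponent $1-2/q$ ranges over all of $(0,1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bahlali} K. Bahlali, \emph{Solving unbounded quadratic BSDEs by a domination method}, arXiv:1903.11325.

\bibitem{BS} C. Bandle and I. Stakgold, \emph{The formation of the dead core in parabolic reaction-diffusion problems}, Trans. Amer. Math. Soc. 286 (1984), 275--293.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, \emph{$L^p$ solutions of backward stochastic differential equations}, Stochastic Process. Appl. 108 (2003), 109--129.

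\bibitem{BH} Ph. Briand and Y. Hu, \emph{BSDE with quadratic growth and unbounded terminal value}, Probab. Theory Related Fields 136 (2006), 604--618.

\bibitem{CH} A. Cox and D. Hobson, \emph{Local martingales, bubbles and option prices}, Finance Stoch. 9 (2005), 477--492.

\bibitem{Dynkin} E. B. Dynkin, \emph{Diffusions, Superdiffusions and Partial Differential Equations}, American Mathematical Society, 2002.

\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez, \emph{Backward stochastic differential equations in finance}, Math. Finance 7 (1997), 1--71.

\bibitem{Fan} S. Fan, \emph{$L^1$ solutions to one-dimensional BSDEs with sublinear growth generators in $z$}, arXiv:1701.04151.

\bibitem{Kob} M. Kobylanski, \emph{Backward stochastic differential equations and partial differential equations with quadratic growth}, Ann. Probab. 28 (2000), 558--602.

\bibitem{LSM} J.-P. Lepeltier and J. San Mart\'in, \emph{Backward stochastic differential equations with continuous coefficient}, Statist. Probab. Lett. 32 (1997), 425--430.

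\bibitem{PP} E. Pardoux and S. Peng, \emph{Adapted solution of a backward stochastic differential equation}, Systems Control Lett. 14 (1990), 55--61.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Xing} H. Xing, \emph{On backward stochastic differential equations and strict local martingales}, Stochastic Process. Appl. 122 (2012), 2265--2291; arXiv:1105.2973.

\end{thebibliography}

\end{document}
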